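# Exponential bias of genetic cluster-exact approximation and of its valley correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that genetic cluster-exact approximation (CEA) returns the ground states of $\pm J$ spin glasses with unequal frequencies. A correction that weights the valleys found by their sizes has been used to remove this bias. Here both are analyzed rigorously for typical three-dimensional samples of $N$ spins. There is a family of valleys that contains all but a fraction $e^{-cN}$ of the ground states and that genetic CEA needs $e^{cN}$ steps to reach, whatever the genetic parameters. The frequency of a valley $V$ follows no law $|V|^\alpha$ with $\alpha>0$. The correction does not remove this bias. Even when supplied with $e^{o(N)}$ perfectly fair samples, it collapses onto one valley, although every valley has exponentially small true weight.

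**Keywords (PACS codes):** Spin glasses and other random models (75.10.Nr), General mathematical systems (02.10.Jf).

## I. Introduction

Zero-temperature averages in a spin glass with degenerate ground states require equal weights for all of them. Sandvik [1] pointed out that genetic CEA [2,3] does not provide this. Hartmann [4] measured the effect. The frequency of a valley $V$ grew like $|V|^\alpha$, with $\alpha=0.854,\,0.705,\,0.642$ for linear sizes $L=3,4,5$, whereas fair sampling requires $\alpha=1$. He proposed to reweight the valleys found by their sizes, arguing that the largest valleys dominate and that the algorithm finds them. This correction was then used to study the ground-state landscape [5,6].

Later work examined the fairness of tempering methods [7,8] and of quantum annealing [9,10]. That evidence is numerical or concerns small instances. I know of no theorem on the bias of these methods for typical large samples.

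This paper proves the following for such samples.

- Genetic CEA misses almost all ground states, including the largest valleys, unless it runs for a time exponential in the volume. No positive exponent $\alpha$ survives as $L\to\infty$ (Theorem 1).
- The valley correction inherits this bias. It also fails when its input is unbiased (Theorem 2).

Several ingredients have precedents. Finite bond patterns have been used to bound degeneracies and to count metastable states [11–13]. Tilted Ising interfaces are known to be plane partitions [14]. Theorem 2 uses the freezing mechanism of the random energy model [15], which Krzakala and Martin [16] applied heuristically to valley entropies. The main additions here are a pattern that decouples exactly from its surroundings and an estimate for the growth of the CEA cluster inside it.

The model is

$$H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j$$

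on the periodic cubic lattice with $N=L^3$ spins and independent, equally likely bonds $J_{ij}=\pm1$. The set of ground states is $\mathcal G$. A *valley* is a class of $\mathcal G$ connected by single spin flips within $\mathcal G$.

A statement holds for *typical samples* if, for some $c>0$ and all large $L$, it has probability at least $1-e^{-cN}$ over the bonds. For even $L$ the constraint $\sum J_{ij}=0$ of [4] may be imposed as well, since its probability is at least $1/(3N+1)$.

Section II specifies the algorithms. Section III shows that $\mathcal G$ has extensively many independent factors. Sections IV and V analyze genetic CEA and the correction. The last section gives the limitations and a replacement with a computable error bound.

## II. Algorithms

A *CEA step* takes a configuration and first builds an unfrustrated cluster. Each spin is tested once.

- If the numbers $J_{ij}t_j$ agree for all previously accepted neighbors $j$, spin $i$ is accepted, and $t_i$ is their common value.
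- If there is no accepted neighbor, $i$ is accepted with $t_i=+1$.
- Otherwise $i$ is rejected.

The next spin is drawn from a list of candidates. In the three methods of [2], the candidates are (A) the untested neighbors of accepted spins, (B) the untested neighbors of tested spins, or (C) all untested spins. If the list is empty, any untested spin is taken as a new seed.

Candidates are drawn in proportion to weights $w_i\in[1,\lambda]$, which may depend on the configuration and on the history. The variant SAME of [4] is $\lambda=1$. The preference for unsatisfied spins in the variant BIAS is modelled by a fixed $\lambda>1$.

The step then minimizes the energy over the accepted spins, with the others held fixed. The standard variant QUICK returns the minimizer with the largest $\sum_i t_i\sigma_i$. The variant BROAD selects a minimizer at random. Its distribution is not specified in [4], and the sequential rule is assumed here: the cluster spins are visited in uniformly random order, and each spin that is not yet forced receives a random orientation.

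Only one property of the genetic part is used. The configuration returned is either a random initial configuration or the output of a CEA step. Let $n_S$ bound the total number of these in a run. Crossover, mutation and selection may be arbitrary.

The *valley correction* takes a collection of ground states, chooses one of their valleys with probability proportional to its size, and returns a uniform state from it. It is granted exact valley sizes and perfect equilibration within each valley.

## III. Ground states of a typical sample

### The pattern

Fix an even $\ell\ge4$ and put $R=6\ell^2+\ell+4$. A *block* is a cube of $R^3$ sites. Its *core* is the block without its eight corners.

Each face of a block is tiled by dominoes. They point along $y$ on faces normal to $x$, along $z$ on faces normal to $y$, and along $x$ on faces normal to $z$. The bond inside a domino is called *paired*, and all other bonds inside the block are called *plain*. No bond lies in two dominoes, and the three bonds of a corner within its block are all paired.

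The plain bonds connect the core. Indeed, a site in the interior of a face has a plain bond pointing inwards. On an edge where $x$ and $y$ are extreme, the bond in direction $x$ is plain and leads into a face. The other edges follow by cyclic symmetry.

The pattern consists of $(2m+1)^3$ blocks, labelled by $a\in\{-m,\dots,m\}^3$, where $m$ satisfies

$$\Bigl(1+\frac1{6R^2}\Bigr)^m>(2m+1)^3. \tag{1}$$

Facing dominoes of adjacent blocks are joined by one ferromagnetic and one antiferromagnetic bond. With their two paired bonds these form a frustrated plaquette. The plaquettes are bond-disjoint and contain all bonds between blocks. Each has one or three unsatisfied bonds, and exactly one if both its paired bonds are satisfied.

All bonds inside blocks are ferromagnetic, with the following exceptions. Let $Q=\{1,\dots,\ell\}^3$ be the cube in the middle of the central block. Each of the $3\ell^2$ lattice lines through $Q$ is directed along its positive axis, apart from four lines: in each of the layers $z=1$ and $z=\ell$, the $x$-line with $y=1$ and the $y$-line with $x=\ell$ are reversed. The bond through which a directed line leaves $Q$ is antiferromagnetic.

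Let $\Gamma$ be the set of configurations of $Q$ that are non-increasing along every directed line.

**Lemma 1.** *The set $\Gamma$ consists of the two uniform configurations, called locked, and of $\Pi\ge2^{\ell(\ell-2)/3}$ others, called loose. The loose states are connected by single flips within $\Gamma$. A locked state differs from every other element of $\Gamma$ in at least $\ell^2$ spins.*

*Proof.* The perimeter of the layer $z=1$ is a directed cycle, so its spins are equal. Every other site of that layer lies on a line between two perimeter sites. Hence the layer is uniform, and the same holds for $z=\ell$.

If the bottom layer is negative or the top layer is positive, the $z$-lines force $Q$ to be uniform. Otherwise the middle layers carry an arbitrary configuration that is non-increasing in $x$, $y$ and $z$. These states are connected by removing maximal plus sites one at a time.

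Some level set of $x+y+z$ in the middle layers has at least $\ell(\ell-2)/3$ sites. Its spins may be chosen freely if all lower levels are plus and all higher levels are minus. ∎

An ordinary block is *good* if its core is uniform. The central block is *good* if its core outside $Q$ has a uniform value $\varepsilon$ and $\varepsilon\sigma|_Q\in\Gamma$. Other blocks are *bad*.

**Lemma 2.** *The minimum number of unsatisfied plain bonds is $0$ in an ordinary block and $3\ell^2$ in the central block. It is attained exactly when the block is good.*

*Proof.* The first case follows from the connectivity of the core.

Suppose the central block has at most $3\ell^2$ unsatisfied plain bonds. There are $3\ell^2+1$ concentric cubic surfaces strictly between $Q$ and the faces of the block. One of them contains no unsatisfied bond and therefore has a uniform value $\varepsilon$.

Between its two points on this surface, each line through $Q$ has exactly one antiferromagnetic bond, and hence an odd number of unsatisfied bonds. These $3\ell^2$ segments are bond-disjoint. So each has exactly one unsatisfied bond, and all other plain bonds are satisfied.

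A site between $Q$ and the surface lies on a line that misses $Q$, so its spin is $\varepsilon$. The core outside the surface equals $\varepsilon$ by connectivity. A segment then has exactly one unsatisfied bond if and only if $\varepsilon\sigma$ is non-increasing along it within $Q$. This also proves the converse. ∎

### Decoupling

**Lemma 3.** *Whatever the bonds outside the pattern, the central block is good in every ground state.*

*Proof.* Let $\sigma$ be a ground state, and let $b_k$ be the number of bad blocks with $\|a\|_\infty\le k$. For $k<m$, modify $\sigma$ in two ways:

1. Set all spins in the blocks with $\|a\|_\infty\le k$ to $+1$. These blocks are then good.
2. In each good block with $\|a\|_\infty=k+1$, align with the core every corner spin at sup-distance one from the blocks just reset.

Corner spins have no plain bonds. By Lemma 2, the number of unsatisfied plain bonds falls by at least $b_k$.

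Any other affected bond lies in a plaquette that contains a reset spin or one of the corners in step 2. Such a plaquette joins two blocks with $\|a\|_\infty\le k+1$, and each corner in it lies within sup-distance one of the reset blocks. Both its paired bonds are therefore now satisfied, unless it touches a bad block with $\|a\|_\infty=k+1$.

Only these exceptional plaquettes can gain unsatisfied bonds, at most two each. A block touches at most $3R^2$ plaquettes. Since the energy cannot fall,

$$b_k\le6R^2\,(b_{k+1}-b_k).$$

If $b_0=1$, iteration gives $b_m\ge(1+1/(6R^2))^m$. By (1), this exceeds the number of blocks. ∎

One gauge transformation completes the pattern. The *column* over a face of $Q$ consists of the sites at heights $1,\dots,\ell-1$ above it whose two in-face coordinates lie in $\{2,\dots,\ell-1\}$. Let $F$ be the union of $Q$ and its six columns. Reversing the gauge in the columns over the faces $x=\ell$, $y=\ell$ and $z=\ell$ makes every bond within $F$ ferromagnetic.

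The pattern is used in this gauge from now on, with the meaning of "good" transformed accordingly. The spins of $Q$, the energies and the valleys are unaffected.

Place $\lfloor L/M\rfloor^3$ disjoint boxes of side $M=(2m+1)R$ in the lattice. Each carries the pattern independently with probability at least $2^{-3M^3}$. By the Chernoff bound, a typical sample contains $n\ge\rho N$ copies, with $\rho=\rho(\ell)>0$.

**Proposition 4.** *Let $\mathcal G'$ be the set of restrictions of ground states to the sites outside the $n$ cubes. Then*

$$\mathcal G\cong\mathcal G'\times\Gamma^n. \tag{2}$$

*Each valley is the product of a single-flip class of $\mathcal G'$ with, for every cube, either one locked state or the set of all loose states.*

*Proof.* By Lemma 3, each cube is in a state of $\varepsilon\Gamma$. By Lemma 2, any such state may be substituted without changing the energy. A single flip within $\mathcal G$ cannot change any $\varepsilon$, so it acts on exactly one factor. Lemma 1 gives the classes of $\Gamma$. ∎

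Let $X$ be the number of locked cubes. It is constant on each valley. If valleys are drawn with probability proportional to $|V|^\alpha$, Proposition 4 gives

$$X\sim\mathrm{Bin}(n,f_\alpha),\qquad f_\alpha=\frac{2}{2+\Pi^\alpha}\le2^{\,1-\alpha\ell(\ell-2)/3}. \tag{3}$$

The case $\alpha=1$ is the uniform distribution on $\mathcal G$.

## IV. Analysis of genetic CEA

By (3), the probability that a cube is locked under fair sampling is exponentially small in $\ell^2$. It is now shown that CEA locks it far more often. A cube is *captured* if all its spins are accepted into the cluster with the same value of $t$.

**Lemma 5.** *Fix $\lambda$ and let $\ell$ be large enough. For every input configuration and each of the methods A–C, the number of captured cubes stochastically dominates $\mathrm{Bin}(n,p_0)$, where $p_0=\exp(-\ell^{7/4})$.*

*Proof.* The idea is to prescribe the growth of the cluster on a thin skeleton, after which ordinary growth completes the cube.

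*Clocks.* Give each site a Poisson clock of rate $\lambda$, with a mark uniform in $[0,\lambda]$ on each ring. A candidate $i$ is tested at a ring whose mark is at most $w_i$. Seeds are tested instantly. This reproduces the order of the tests. Rings with mark at most $1$ are called *sure*, and they occur at rate $1$.

Let $d(v)$ be the lattice distance from $v$ to $Q$. Put $Z=\{v:d(v)\le\ell\}$, so that $|Z|\le27\ell^3$. Define a time $\tau$ as follows:

- For A, it is the time when the first site $x$ of $Z$ is accepted.
- For B, it is the time when the first site $x$ of $Z$ is tested.
- For C, it is $0$.

At time $\tau$, no site with $d\le\ell-1$ other than $x$ has been tested. For A this holds because a rejected site has an accepted neighbor.

*Skeleton.* Put $h=\lceil\ell^{2/3}\rceil$ and $r=\lceil\ell^{1/3}\rceil$. Let $P_0$ consist of the sites on the faces of $Q$ that have an in-face coordinate at most $h+1$, at least $\ell-h$, or divisible by $r$. This set is connected and contains the edges of $Q$.

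For C, put $P=P_0$. For A and B, obtain $P$ by adding a shortest path from $x$ to $Q$ and continuing it inside $Q$ to a corner. In all cases $|P|=O(\ell^{5/3})$. Order $P$ with the path first, so that every later site touches an earlier site in $Q$.

Let $E_1$ be the event that the first rings in $Z$ after $\tau$ are sure rings at the untested sites of $P$, in this order. Then

$$\Pr(E_1)\ge(\lambda|Z|)^{-|P|}.$$

Let $\tau'$ be the time of the last of these rings.

The part of the path outside $Q$ has no chords and touches $Q$ at only one site. The bonds in $Q$ are ferromagnetic. So on $E_1$, all sites of $P$ except possibly $x$ are accepted, and $t$ has a constant value $s$ on $P\cap Q$. For C, $s=+1$. A shortest path that meets a column runs straight down it, so $t=s$ on all of $P\cap F$.

*Completion.* Put $\Delta=(\ln\ell)^2$. Let $E_2$ be the event that both of the following hold during $(\tau',\tau'+r\Delta]$:

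- Every site of $Z$ has a sure ring in each of the $r$ consecutive intervals of length $\Delta$.
- There is no self-avoiding path of $h$ sites in $Z$ whose clocks ring in succession.

A union bound gives

$$\Pr(E_2^c\mid E_1)\le|Z|\,re^{-\Delta}+|Z|\,\frac{(6\lambda r\Delta)^h}{h!}.$$

This is below $1/2$ for large $\ell$, because $r\Delta/h\to0$.

Call a tested site *proper* if it lies in $F$ and is accepted with $t=s$. As long as $Q$ contains untested sites and no improper site, there is a candidate, so no seed is placed. During this time, a site of $F$ can become improper only if it has an earlier improper neighbor. This uses that $F$ is ferromagnetic and, for C, that $s=+1$.

Suppose a first improper site appears in $Q$ by time $\tau'+r\Delta$. All sites of $F$ tested by time $\tau'$ are proper. Tracing improper neighbors backwards therefore gives a path in $F\setminus P$ that starts next to the complement of $F$, ends in $Q$, and rings in succession after $\tau'$.

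The edges of $Q$ belong to $P$, so this path starts at the side or the top of a column. It stays in that column until it enters $Q$ outside $P_0$. It thus has at least $h$ sites, contradicting $E_2$.

Every face site lies fewer than $r$ steps along its face from $P_0$. By the first condition in $E_2$, the whole surface of $Q$ is therefore proper at time $\tau'+r\Delta$. The remaining sites of $Q$ have all their neighbors in $Q$ and become proper too.

Hence $E_1\cap E_2$ implies capture, whatever happens outside $Z$. Its probability is at least $\frac12(27\lambda\ell^3)^{-O(\ell^{5/3})}$, which exceeds $p_0$ for large $\ell$.

*Independence.* The sets $Z$ of different copies are disjoint. The event $E_1\cap E_2$ depends only on $x$ and on the clocks of $Z$ after $\tau$, and the bound $p_0$ holds for every $x$.

Toss in advance an independent coin of bias $p_0$ for each copy. At its time $\tau$, generate its future clocks conditioned on $E_1\cap E_2$ if the coin shows heads. Otherwise use the residual distribution that makes the mixture Poisson. Neither $\tau$ nor $x$ depends on this coin, so the law of the cluster is unchanged. Every head gives a captured cube. ∎

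**Theorem 1.** *Fix $\alpha>0$ and $\lambda\ge1$. There is $c>0$ such that a typical sample has a family $\mathcal A$ of valleys, including all valleys of maximal size, with the following properties.*

*(i) For every $\alpha'\ge\alpha$,*

$$\sum_{V\notin\mathcal A}|V|^{\alpha'}\le e^{-cN}\sum_V|V|^{\alpha'}.$$

*(ii) For every input, each of the methods A–C, and both QUICK and BROAD, a CEA step ends in a valley of $\mathcal A$ with probability at most $e^{-cN}$.*

*(iii) A run of genetic CEA ends in a valley of $\mathcal A$ with probability at most $n_Se^{-cN}$.*

*Proof.* Put $p=p_0/\ell$. By (3), $\ell$ can be chosen so large that Lemma 5 applies and $f_\alpha\le p/4$. Let $\mathcal A$ consist of the valleys with $X\le pn/2$. A valley of maximal size has $X=0$, so it belongs to $\mathcal A$. Since $f_{\alpha'}\le f_\alpha$, the Chernoff bound gives (i) with the factor $e^{-pn/12}$.

For (ii), fix the cluster. Its minimizers all have the same energy. If they are not ground states, the step does not end in $\mathcal A$. Assume therefore that they are.

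Under QUICK, consider a cube captured with $t=s$. Replacing its spins by the constant $s$ preserves the energy, and it increases $\sum_it_i\sigma_i$ unless the cube is already in that state. So every captured cube is locked.

Under BROAD, note that the core of a central block contains a frustrated cycle. If its cube is captured, some core spin outside the cube is therefore rejected, and this spin fixes $\varepsilon$. Each captured cube is then an independent factor $\varepsilon\Gamma$ of the set of minimizers.

The first spin visited in such a cube lies in the top or bottom layer with probability $2/\ell$. One of its two orientations then locks the cube. So captured cubes are locked independently with probability at least $1/\ell$.

In both cases, Lemma 5 bounds the probability of ending in $\mathcal A$ by

$$\Pr\bigl[\mathrm{Bin}(n,p)\le pn/2\bigr]\le e^{-pn/8}.$$

For (iii), a random initial configuration has all $n$ central blocks good with probability at most $2^{-n}$. The bound in (ii) holds conditionally on any history. A union bound over all initial configurations and steps, together with $n\ge\rho N$, finishes the proof. ∎

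Suppose a run finds a ground state with probability $\pi$. Unless the cost $n_S/\pi$ per ground state exceeds $e^{cN/2}$, the successful runs put weight at most $e^{-cN/2}$ on $\mathcal A$.

Taking $\alpha\le1$, their distribution is then at total variation distance at least $1-2e^{-cN/2}$ from the uniform one. The same holds for the law $|V|^\alpha$, however small the fixed $\alpha>0$. Thus the power law fitted in [4] cannot persist for large $L$. For comparison, a transfer matrix samples ground states exactly at cost $2^{O(L^2)}$.

Part (ii) holds even when the input is already a fairly drawn ground state. The bias is therefore separate from the difficulty of optimization.

## V. Analysis of the valley correction

The correction returns only states from valleys that have been found. Applied to genetic CEA, it therefore obeys Theorem 1(iii), with $n_S$ summed over all runs. In particular, the largest valleys are not available to it.

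The other premise of the correction, that a few large valleys dominate, fails as well. Numerically, the number of valleys is known to grow exponentially [17]. The next theorem concerns their weights.

**Theorem 2.** *There are constants $c,C>0$ such that the following hold for typical samples.*

*(i) Every valley contains at most $e^{-cN}|\mathcal G|$ states. Two independent uniform ground states therefore share a valley with probability at most $e^{-cN}$.*

*(ii) Apply the correction to $K\ge2$ independent, exactly uniform ground states. Two states drawn from the result share a valley with probability at least*

$$1-C\sqrt{\frac{\ln K}{N}}.$$

*Proof.* Take $\ell=4$ and write $f=f_1$. By Proposition 4, every valley has weight at most $(1-f)^n$. This proves (i).

For (ii), let $V_1,\dots,V_K$ be the valleys of the inputs, and put $u_a=|V_a|/\sum_b|V_b|$. By (2),

$$\ln|V_a|=Y_a+\ln\Pi\sum_{j=1}^n\eta_{aj},$$

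where $Y_a$ comes from $\mathcal G'$ and $\eta_{aj}$ indicates that cube $j$ is loose in input $a$. The $\eta_{aj}$ have mean $1-f$ and are independent of each other and of the $Y_a$.

Fix all variables except $\eta_{aj}$, and let $u^+$ and $u^-$ be the values of $u_a$ for $\eta_{aj}=1$ and $0$. The two cases differ by a factor $\Pi$ in $|V_a|$, so

$$u^+-u^-=(1-\Pi^{-1})\,u^+(1-u^-)\ge(1-\Pi^{-1})\,u_a(1-u_a).$$

Averaging over $\eta_{aj}$ gives

$$\mathbb E\bigl[(\eta_{aj}-1+f)\,u_a\bigr]=f(1-f)\,\mathbb E[u^+-u^-].$$

Put $S_a=\sum_j(\eta_{aj}-1+f)$. Summation over $a$ and $j$ yields

$$nf(1-f)(1-\Pi^{-1})\;\mathbb E\Bigl[1-\sum_au_a^2\Bigr]\le\mathbb E\sum_au_aS_a\le\mathbb E\max_aS_a\le\sqrt{\tfrac n2\ln K}.$$

The last inequality is the standard consequence of Hoeffding's lemma.

If the $V_a$ are distinct, $\sum_au_a^2$ is the probability that two outputs share a valley. By (i), a repetition has probability at most $K^2e^{-cN}$. For $K\le e^{cN/4}$ this is absorbed into $C$. For larger $K$ the claim is trivial once $C\ge2/\sqrt c$. ∎

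For $K=e^{o(N)}$, the correction thus reports overlaps within a single valley, while a true pair of ground states almost never shares one. An exponential number of inputs is needed to avoid this.

Allowing larger moves does not help. If valleys are defined by flips of up to $k$ spins, Proposition 4 remains true whenever $\ell^2>k$. Both theorems then hold with constants depending on $k$.

The factorization also proves, for typical samples, the exponential bias of transverse-field annealing observed in [10]. In the adiabatic limit, the final state is the $\gamma\to0$ limit of the ground state of $H-\gamma\sum_i\sigma_i^x$. By first-order degenerate perturbation theory, it is a leading eigenvector of the single-flip adjacency matrix on $\mathcal G$. By Proposition 4, replacing a locked cube by a loose one strictly raises the leading eigenvalue of a valley. Only states with $X=0$ can therefore occur, and these form a fraction at most $e^{-cN}$ of $\mathcal G$.

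## VI. Conclusion

For typical three-dimensional $\pm J$ samples, the bias of genetic CEA is exponential in the volume, and no choice of genetic parameters removes it at subexponential cost. Reweighting valleys by size neither repairs this bias nor preserves the pair statistics of a fair sampler.

The results have two limitations. First, the constants come from rare patterns and are extremely small. The theorems give no error estimate for the sizes $L\le14$ studied in [5], and they do not decide whether the true overlap distribution is trivial.

Second, exactly uniform selection among the cluster minimizers is not covered. With SAME, such a step preserves the uniform distribution, so Theorem 1(ii) is false for it. In general it requires sampling the down-sets of a partial order [18]. That problem is equivalent to #BIS [19], for which no polynomial-time approximation algorithm is known [20].

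The analysis suggests resampling regions instead of reweighting valleys. For $W$ dividing $L$, the procedure is as follows.

- Compute one ground state $\sigma$ by any method.
- Fix the spins with a coordinate divisible by $W$. There are at most $3N/W$ of them, and they separate the others into cells.
- In each cell $B$, use a transfer matrix to count the $g_B(\sigma)$ minimizers and to draw one uniformly. Also compute the largest count $g_B^{\max}$ over all boundary conditions.

The cost after the first step is $N2^{O(W^2)}$. The output is uniform on $\prod_Bg_B(\sigma)$ ground states, while $|\mathcal G|\le2^{3N/W}\prod_Bg_B^{\max}$. Its relative entropy $D$ with respect to the uniform distribution therefore satisfies

$$\frac DN\le\frac{3\ln2}{W}+\frac1N\sum_B\ln\frac{g_B^{\max}}{g_B(\sigma)}.$$

Every cube $Q$ lying inside a cell receives exactly its correct distribution, and the bound can be evaluated for each sample. It is not proved here that the last term vanishes for typical samples as $W\to\infty$. That depends on whether the residual entropy is sensitive to boundary conditions [21].
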